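# Stability of the second antiferromagnetic phase in Ising metamagnets with high interlayer coordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by the disagreement between mean-field theory and simulations of metamagnets such as FeBr₂, a stack of triangular Ising layers with antiferromagnetic interlayer couplings of finite range is analysed rigorously. For a large but finite interlayer coordination number $z$, the second antiferromagnetic phase, AII, is shown to survive thermal fluctuations. A line of first-order transitions then runs inside the ordered phase. Asymptotically, it extends from the temperature $12J/\ln z$, where $J$ is the intralayer coupling, to the critical temperature of a single layer. Below this range the AII phase is absent. Above it, the anomalies of the specific heat are proved to be smooth.

## I. Introduction

Layered Ising metamagnets consist of ferromagnetic planes that are coupled antiferromagnetically [1]. In the ordinary ordered phase, AI, successive planes have magnetizations of opposite sign. Mean-field theory predicts a second ordered phase, AII, when the total intralayer coupling is less than $3/5$ of the total interlayer coupling [2]. In that phase both sublattices point along the field, with different magnetizations. The tricritical point is then decomposed, and a first-order AI–AII line enters the antiferromagnetic region.

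Simulations have not confirmed this prediction. Herrmann and Landau [3] observed only tricritical behavior. So did Žukovič and Idogaki [4], down to a coupling ratio of $0.01$, and they suggested that a high interlayer coordination might be needed. In models of FeBr₂, with twenty interlayer neighbors, Selke and Dasgupta [5] and Pleimling and Selke [6] found pronounced anomalies in the ordered phase but no sharp transition. Ref. [6] raised the possibility that fluctuations always destroy the AII phase. Petracic et al. [7] related the anomalies to two-dimensional behavior of one sublattice. A decomposition has been seen numerically in the spin-1 Blume–Capel antiferromagnet [8]. For the spin-1/2 metamagnet with finite-range couplings, we know of neither a proof nor a simulation establishing the AII phase.

In this article we prove that the AII phase is stable when the interlayer coordination is large enough. We determine asymptotically both ends of the AI–AII line, and we show that the anomalies above the line are not phase transitions.

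Several earlier ideas enter the proofs. Antiferromagnetic order is obtained from a coarse-grained form of Dobrushin's shift argument [9]. The jump follows from excluding intermediate magnetizations, as in the method of Kotecký and Shlosman [10]. That method rests on reflection positivity, as does the recent work of Jiang and Lang [11] on antiferromagnets in a weak field. This property is not available within our layers, and we use the inequality of Rinott and Saks [12] instead. Keevash [13] compared an event with its point reflection by means of the four functions theorem, in his work on the hard-core model. We make such a comparison for many copies at once, with a gain given by the surface tension. The treatment of interfaces is related to that of Pfister and Velenik [14].

The article is arranged as follows. Sect. II gives the Hamiltonian and the results. Antiferromagnetic order is established in Sect. III and the AI–AII transition in Sect. IV. Sects. V and VI deal with high and low temperatures. A comparison with simulations and experiments, Sect. VII, is followed by a summary.

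## II. Hamiltonian and results

### A. The model

Spins $\sigma_x=\pm1$ occupy the sites $x=(u,k)\in\mathbb Z^2\times\mathbb Z$, where $k$ labels the layer. Each layer is triangular, with bonds $\pm(1,0),\pm(0,1),\pm(1,1)$. The sites $(u,k)$ and $(v,k+1)$ are coupled if $v-u$ lies in a finite nonempty set $B$. Each spin thus has $z=2|B|$ interlayer neighbors. The Hamiltonian is

$$\mathcal H=-J\sum_{\rm intra}\sigma_x\sigma_y+J'\sum_{\rm inter}\sigma_x\sigma_y-H\sum_x\sigma_x,\qquad J,J'>0. \tag{1}$$

For $|B|=10$ this includes the spin-1/2 model of Ref. [6] with nearest-neighbor intralayer couplings. To describe high coordination, we shall assume that for some integer $\ell$

$$[-2\ell,2\ell]^2\cap\mathbb Z^2\subset B\subset[-5\ell,5\ell]^2. \tag{2}$$

The set of all lattice vectors up to a given large Euclidean length is an example.

We put $k_B=1$ and $H_{c0}=zJ'$. An isolated layer has the critical temperature $T_2=4J/\ln3$ [15]. Its spontaneous magnetization is denoted by $m_0(T)$ and its specific heat by $\mathcal C_2(T,H)$.

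Let $\mu_\Lambda$ be the Gibbs measure in a box $\Lambda$, with plus boundary spins in the odd layers and minus boundary spins in the even layers. Let $\mu$ be its infinite-volume limit, and let $M_1\ge M_2$ be the magnetizations of the odd and even layers in $\mu$. The phase is AI if $M_1>0>M_2$, and AII if $M_1>M_2>0$.

### B. Results

**Theorem 1.** *Fix $J,J'>0$ and $0<\eta<1/2$. There are $z_0$ and $c>0$ such that the following holds, with $\delta=\exp(-z^c)$, whenever $B$ satisfies (2), $z\ge z_0$, and*

$$(1+\eta)\frac{12J}{\ln z}\le T\le\frac J\eta,\qquad |H-H_{c0}|\le\frac T\eta. \tag{3}$$

*(a) The system is antiferromagnetically ordered, with $M_1\ge1-\delta$ and $M_1-M_2\ge1/z$.*

*(b) If $T\le T_2-\eta J$, there is a field $H_*(T)$, with $|H_*-H_{c0}|\le\delta T$, such that*

$$M_2\le-m_0+\delta\quad\text{for }H<H_*,\qquad M_2\ge m_0-\delta\quad\text{for }H>H_*.$$

*At $H_*$ the total magnetization per spin jumps by at least $m_0-2\delta$, and Gibbs states of types AI and AII coexist.*

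*(c) If $T\ge T_2+\eta J$, the free energy is infinitely differentiable in $T$ and $H$. The specific heat per spin satisfies*

$$\left|\mathcal C(T,H)-\tfrac12\,\mathcal C_2(T,H-H_{c0})\right|\le\delta.$$

**Theorem 2.** *There are absolute constants $c_0,C>0$ with the following property. Let $B$ and $J'>0$ be arbitrary, and let $ze^{-12J/T}\le c_0$. Then at every field $|M_1|,|M_2|\ge1-Ce^{-12J/T}$, and either the phase is AI or the Gibbs state is unique. The first alternative holds for $|H|<H_c$ and the second for $|H|>H_c$, where $|H_c/H_{c0}-1|\le Ce^{-12J/T}$.*

Let $T_e(z)$ be the infimum of the temperatures at which the AII phase occurs. Under (2), the theorems give

$$\lim_{z\to\infty}T_e(z)\ln z=12J. \tag{4}$$

They also show that, within the region (3), the upper end of the first-order line tends to $T_2$.

### C. Preliminaries

In the variables $\tau_x=(-1)^k\sigma_x$ the model is a ferromagnet. Its Boltzmann weight, and every marginal $f$ of it, is therefore *log-supermodular*:

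$$f(y)f(y')\le f(y\vee y')f(y\wedge y'),$$

where $\vee$ and $\wedge$ are the sitewise maximum and minimum in $\tau$. We use the standard consequences [16]. These are the FKG inequality, monotonicity in the boundary conditions, and the existence of $\mu$. All Gibbs states lie between $\mu$ and its shift by one layer. The state $\mu$ is mixing, and it is invariant under the maps

$$x\mapsto\pm x+(v,2j),\qquad v\in\mathbb Z^2,\ j\in\mathbb Z. \tag{5}$$

By convexity of the pressure, $M_1+M_2$ is nondecreasing in $H$.

A minus spin will be called a *particle*, with $n_x=(1-\sigma_x)/2$. Put $K=J/T$, $h=(H-H_{c0})/T$ and $\varepsilon=4J'/T$. Up to a constant, the Boltzmann weight is

$$\exp\Big(K\sum_{\rm intra}\sigma_x\sigma_y+h\sum_x\sigma_x-\varepsilon\sum_{\rm inter}n_xn_y\Big). \tag{6}$$

An even layer with no particles next to it is thus a planar Ising model in the reduced field $h$. In lattice gas form, (6) is proportional to

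$$W=\lambda^{\sum n_x}\exp\Big(4K\sum_{\rm intra}n_xn_y-\varepsilon\sum_{\rm inter}n_xn_y\Big),\qquad\lambda=e^{-12K-2h}.$$

In Sects. III–V we assume (2) and (3), with $z$ large. The positive constants $c,C$ depend only on $\eta$ and $J'/J$. The symbol $\delta$ denotes a bound $\exp(-z^c)$, where $c$ may decrease from line to line. With $\gamma=\eta/(1+\eta)$, we have

$$c\ell^2\le z\le C\ell^2,\qquad e^{12K}\le z,\qquad|h|\le C,\qquad\varepsilon\ge c,\qquad\lambda\ge cz^{\gamma-1}.$$

## III. Antiferromagnetic order

### A. Walls

Divide each layer into *blocks* of $\ell\times\ell$ sites, labelled by $\mathbb Z^3$, and let $\Lambda$ consist of whole blocks. Distances between blocks are measured in the maximum norm. A set of blocks is *connected* if it is linked by steps of length at most 5. By (2), interacting sites lie in blocks at distance at most 5. Two blocks at distance 1 in adjacent layers are coupled completely, each site to each site.

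A random set of blocks is *sparse* if it contains any prescribed finite set $S$ with probability at most $\delta^{|S|}$. A union of boundedly many sparse sets is sparse, even without independence, because one of them must contain a fixed fraction of $S$. A bounded neighborhood of a sparse set is also sparse.

Call a site of an odd layer *heavy* if at least $D=\lceil z^{\gamma/2}\rceil$ of its interlayer neighbors are occupied, and *light* otherwise. This depends only on the even layers. Adding a particle multiplies $W$ by at most $A=e^{12K+2|h|}\le Cz$. At a heavy site the factor is at most $Ae^{-\varepsilon D}\le\delta$. Hence the blocks containing heavy particles form a sparse set.

Let $L$ consist of the odd blocks containing a light particle, together with all even blocks at distance 1 from them. Each of these even blocks holds fewer than $D$ particles. Since the even blocks outside $\Lambda$ are full, $L\subset\Lambda$.

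Remove from $\mathbb Z^3$ the infinite component of $\mathbb Z^3\setminus L$. The components $U_i\subset\Lambda$ of the remainder will be called *regions*. The *wall* $\Gamma_i$ is the set of blocks of $U_i$ within distance 5 of the complement of $U_i$. By construction, $\Gamma_i\subset L$, and $\Gamma_i$ determines $U_i$.

Each wall is connected. Indeed, $U_i$ and its complement are connected in a graph whose cycle space is generated by triangles. In such a graph the inner boundary of $U_i$ is connected [17].

**Lemma 1.** *Under $\mu_\Lambda$, a prescribed family of walls with union $\Gamma$ occurs with probability at most $\delta^{|\Gamma|}$. The union of all walls is sparse.*

*Proof.* Let $U$ be the union of the corresponding regions. Let $V$ be the set of odd blocks outside $U$ but within distance 5 of it. On the event in question:

(i) each even block of $\Gamma$ holds fewer than $D$ particles;

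(ii) if $b\in\Gamma$ is odd, then $U$ contains all even blocks at distance 1 from $b$;

(iii) all particles in $V$ are heavy, since different regions are more than 5 apart.

Let $\mathbf e$ be the vertical unit vector and put $F=\{b\in U:b-\mathbf e\notin U\}$. By (ii), these blocks are even.

We claim that $|F|\ge c|\Gamma|$. Every block of $\Gamma$ lies within distance 5 of a nearest-neighbor pair $b\in U$, $b'\notin U$. Suppose this pair is horizontal. If $b$ is odd, then $b'-\mathbf e\in U$ by (ii). If $b$ is even, then $b+\mathbf e\notin U$, for otherwise (ii) would give $b'\in U$. In every case there is a vertical boundary pair nearby. In each column, half of the vertical boundary pairs come from $F$, which proves the claim.

We now transform the configuration in three steps.

*Deletion.* Remove the particles in $V$, and then those in the even blocks of $\Gamma$. By (i) and (iii), the total weight of the preimages of a resulting configuration exceeds its own weight by a factor of at most

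$$(1+\delta)^{\ell^2|V|}(1+A\ell^2)^{D|\Gamma|}\le\exp(CD|\Gamma|\ln z).$$

*Shift.* Move the contents of $U$ up by one layer. No particle leaves $U$, since a block $b\in U$ with $b+\mathbf e\notin U$ is even and has been emptied. No intralayer pair is broken, since such a pair would occupy an even block of $\Gamma$ or a block of $V$.

Nor is an interlayer pair created across the boundary of $U$. The moved particle would come from $\Gamma$, hence from an odd block, and its new partner would lie in $V$. All other changes can only increase $W$.

*Filling.* The blocks of $F$ are now empty. So is every odd block that interacts with a block $b\in F$. Such a block lies either in $V$ or in $U$. In the latter case, any contents it received came from an even block of $U$ within distance 5 of $b-\mathbf e\notin U$, and that block had been emptied.

Particles may therefore be placed anywhere in $F$ without repulsion. Summing over their positions multiplies the weight by at least

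$$(1+\lambda)^{\ell^2|F|}\ge\exp(cz^\gamma|\Gamma|).$$

For given $U$, the last two steps can be undone. The probability is thus at most $\exp[(CD\ln z-cz^\gamma)|\Gamma|]\le\delta^{|\Gamma|}$.

Finally, at most $C^j$ walls of size $j$ contain a given block. Summing over the families of walls that cover a set $S$, each member meeting $S$, gives at most

$$\delta^{|S|/2}\Big(1+\sum_{j\ge1}C^j\delta^{j/2}\Big)^{|S|}.$$

This proves sparseness. ∎

### B. Absence of long chains of defects

Given a sparse random set $\mathcal X$, call a block *spoiled* if it belongs to $\mathcal X$ or lies within distance 30 of an odd block containing a particle.

**Lemma 2.** *Fix a block $b$ and $r\ge0$. With probability at least $1-\delta^{r+1}$, no finite connected set of spoiled blocks of diameter at least $r$ has $b$ in its bounding box.*

*This holds for $\mu_\Lambda$, and for two independent copies of $\mu_\Lambda$ with the particles of both counted. It holds for $\mu$ if the events $\{b'\in\mathcal X\}$ are local.*

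*Proof.* Let $\mathcal S$ be the 30-neighborhood of the walls and of the blocks with heavy particles. This set is sparse. Every spoiled block lies in $\mathcal X\cup\mathcal S$ or in a region.

Let $S$ be a connected set of spoiled blocks. For each region $U_i$ that it meets, replace $S\cap U_i$ by $\Gamma_i$. The new set $S'$ is connected, since a step entering $U_i$ lands in $\Gamma_i$. It lies in $\mathcal X\cup\mathcal S$, and its bounding box contains $S$. For two copies, make this replacement for one copy after the other.

At most $C^j$ connected sets of size $j$ have $b$ in their bounding box, and $|S'|\ge1+r/5$. A union bound gives the assertion.

For $\mu$, first confine $S$ to a fixed finite domain, so that the event is local. Under $\mu_\Lambda$, at least half of $S'$ lies in $\mathcal S$, or at least half consists of blocks of $\mathcal X$ in that domain. The first alternative is bounded uniformly in $\Lambda$. The second involves finitely many local events, so it can be bounded after taking the limit $\Lambda\uparrow\mathbb Z^3$. Then let the domain grow. ∎

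Taking $r=0$ and $\mathcal X=\emptyset$, an odd particle is found near a given site with probability at most $\delta$. When none is present, an even site is occupied with conditional probability at least $\lambda/(1+\lambda)\ge cz^{\gamma-1}$. This proves Theorem 1(a).

## IV. The transition between AI and AII

In this section $T\le T_2-\eta J$. Rare defects do not by themselves guarantee a sharp transition, since they might round the planar one in a very narrow range of fields. To exclude this, we bound the probability of long interfaces on all scales.

### A. Sorting copies

For $y_1,\dots,y_N\in\{\pm1\}^X$, with $X$ finite, let $y^{(1)}\ge\dots\ge y^{(N)}$ be obtained by sorting the $N$ values at each site. The theorem of Rinott and Saks, and of Aharoni and Keich [12], states the following. If nonnegative functions satisfy $\prod_if_i(y_i)\le\prod_ig_i(y^{(i)})$ for all $y_1,\dots,y_N$, then

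$$\prod_i\sum_yf_i(y)\le\prod_i\sum_yg_i(y).$$

**Lemma 3.** *Let $f=\prod_t\varphi_t$ be a product of positive log-supermodular functions. For $i=1,\dots,N$, let $f_i$ be obtained by replacing some of the factors $\varphi_t$ by functions $\varphi_t^i\ge0$. Suppose that, for each $t$, the copies in which $\varphi_t$ is replaced are matched in pairs $\{i,i'\}$ such that, for all $y,y'$,*

$$\varphi_t^i(y)\,\varphi_t^{i'}(y')\le\kappa\,\varphi_t(y\vee y')\,\varphi_t(y\wedge y').$$

*If there are $\nu$ pairs in all, then $\prod_i\big(\sum f_i/\sum f\big)\le\kappa^\nu$.*

*Proof.* Sorting can be carried out by repeatedly replacing two configurations by their maximum and minimum. Such a replacement does not change the sorted result, and it does not decrease the product of the values of $\varphi_t$.

For each $t$ separately, make the replacement first in the matched pairs, gaining $\kappa$ each time, and then complete the sorting. Multiplying over $t$ gives

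$$\prod_if_i(y_i)\le\kappa^\nu\prod_if(y^{(i)}).$$

Now apply the quoted theorem. ∎

### B. Two opposite interfaces

Each triangle of a layer has zero or two bonds with unequal spins. The duals of these bonds form disjoint paths and loops on the honeycomb lattice, called *contours*.

Consider the *tile* $[0,\ell]\times[0,12\ell]$ in an isolated layer. For spins $\xi$ on its boundary cycle, let $Z(\xi)$ be the partition function of the interior spins. It contains the field $h$ on the interior sites and all bonds of the tile except those of the boundary cycle.

Fix boundary bonds $a$ and $a'$ on the left and right sides. Let $Z^\pm(\xi)$ be restricted to configurations in which a contour runs inside the tile from $a$ to $a'$, with spins $\pm$ on its upper side.

**Lemma 4.** *If $|h|\le\ell^{-2}$, then for all $\xi,\xi'$*

$$Z^+(\xi)Z^-(\xi')\le\kappa\,Z(\xi\vee\xi')Z(\xi\wedge\xi'),\qquad\kappa=Ce^{-c\ell}.$$

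*Proof.* The bonds $a,a'$ cut the boundary into an upper and a lower arc. Write $\xi=(\xi_1,\xi_2)$ accordingly.

A dual path $\omega$ from $a$ to $a'$ divides the tile into two parts. Let $Z_1^\omega(\xi_1)$ be the partition function of the upper part, with plus spins imposed along $\omega$. Let $Z_2^\omega(\xi_2)$ be that of the lower part, with minus spins imposed. If $\omega$ crosses $|\omega|$ interior bonds, then

$$Z^+(\xi)=\sum_\omega e^{-K|\omega|}Z_1^\omega(\xi_1)Z_2^\omega(\xi_2),\qquad Z^+(+,-)=Z(+,-).$$

Consider the ratio $Z_1^\omega(\xi_1)/Z(\xi_1,+)$. Up to a factor independent of $\xi_1$, it is the probability that all spins along and below $\omega$ are plus, given the boundary condition $(\xi_1,+)$. It is therefore largest for $\xi_1=+$. Treating the lower part in the same way and summing over $\omega$, we get

$$Z^+(\xi)\le Z(+,-)\,\frac{Z(\xi_1,+)}{Z(+,+)}\,\frac{Z(-,\xi_2)}{Z(-,-)}.$$

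Likewise,

$$Z^-(\xi')\le Z(-,+)\,\frac{Z(\xi_1',-)}{Z(-,-)}\,\frac{Z(+,\xi_2')}{Z(+,+)}.$$

Log-supermodularity gives

$$\begin{aligned}
Z(\xi_1,+)Z(+,\xi_2')&\le Z(+,+)Z(\xi_1,\xi_2'),\\
Z(\xi_1',-)Z(-,\xi_2)&\le Z(-,-)Z(\xi_1',\xi_2),\\
Z(\xi_1,\xi_2')Z(\xi_1',\xi_2)&\le Z(\xi\vee\xi')Z(\xi\wedge\xi').
\end{aligned}$$

The required inequality thus holds with the factor

$$\frac{Z(+,-)Z(-,+)}{Z(+,+)Z(-,-)}.$$

Setting $h=0$ changes this factor by at most $e^{48|h|\ell^2}\le C$. At $h=0$, duality identifies $Z(+,-)/Z(+,+)$ with a two-point function on a subgraph of the honeycomb lattice, at the coupling $\tanh K^*=e^{-2K}$. The two points are a distance of at least $c\ell$ apart.

Since $T\le T_2-\eta J$, the dual model is uniformly in its disordered phase [15]. By Griffiths' inequality and the exponential decay of correlations in that phase [18], the two-point function is at most $Ce^{-c\ell}$. ∎

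### C. Long contours

For a block $b$, let $Q_b$ be the corresponding closed square of side $\ell$, and $Q_b^j$ the concentric square of side $j\ell$. Call a block $b$ of layer 0 *crossed* if no odd particle lies within block distance 30 of it, and a contour passes through $Q_b$ and leaves $Q_b^3$.

**Lemma 5.** *If $|h|\le\ell^{-2}$, the crossed blocks form a sparse set under $\mu$.*

*Proof.* Such a contour traverses, in the short direction, one of the four $\ell\times3\ell$ rectangles along the sides of $Q_b^3$. Specify the rectangle, the two end bonds, and the signs of the spins on the two sides of the contour. This covers the event that $b$ is crossed by at most $72\ell^2$ *elementary events*, each of which includes the absence of nearby odd particles.

Let $E$ be the intersection of $m$ elementary events at blocks more than 30 apart, all with left–right crossings. We shall prove

$$\mu(E)\le\kappa^{m/4}. \tag{7}$$

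The proof for the other direction is the same.

Let $\mathcal G$ be the group of maps $x\mapsto\pm x+(v,0)$ with $v\in\ell\mathbb Z\times\mathbb Z$. It preserves $\mu$ and permutes the strips $j\ell\le u_1\le(j+1)\ell$ of layer 0.

Let the $i$th event have the rectangle $\rho_i$ and end bonds $a_i,a_i'$. The group $\mathcal G$ contains the point reflection $\iota_i$ that exchanges $a_i$ and $a_i'$. It turns a crossing with plus spins above into a crossing *between the same bonds* with minus spins above. The rectangle $\hat\rho_i=\rho_i\cup\iota_i\rho_i$ is invariant under $\iota_i$ and has height at most $6\ell$.

Cover a large rectangle of layer 0 by $r\times r$ tiles aligned with the strips. Call $(g,i)$, with $g\in\mathcal G$, *active in the tile* $t$ if $g\hat\rho_i\subset t$. For given $g$ and $t$, at most one $i$ is active, because the blocks are far apart. The map $(g,i)\mapsto(g\iota_i,i)$ matches the active elements of each tile in pairs.

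Take as copies all $g$ that are active for some $i$ and $t$. For each $i$ and $t$, at least $12\ell$ elements $g$ are active. As $r\to\infty$, the numbers of pairs and copies therefore satisfy

$$\nu\ge6\ell mr^2,\qquad N\le(1+o(1))\,24\ell r^2. \tag{8}$$

In a large box $\Lambda$, sum out the interior spins of all tiles. The weight of the remaining spins is $\varphi_0\prod_t\varphi_t$. Here $\varphi_t$ is the partition function of tile $t$, including its interlayer terms, and $\varphi_0$ collects all other terms. All factors are log-supermodular.

If $(g,i)$ is active in $t$, modify $\varphi_t$ in the copy $g$ by imposing two conditions. No odd particle may interact with $t$, and a contour must cross $t$ with the end bonds and sign prescribed by the image of the $i$th event. Both conditions follow from $gE$. Hence $\sum f_g/\sum f\ge\mu_\Lambda(gE)$.

The absence of odd particles is preserved by $\vee$ and $\wedge$, and in their absence $\varphi_t=Z$. Lemma 4 therefore verifies the hypothesis of Lemma 3, and

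$$\prod_g\mu_\Lambda(gE)\le\kappa^\nu.$$

Letting $\Lambda\uparrow\mathbb Z^3$ gives $\mu(E)^N\le\kappa^\nu$. Then (7) follows from (8).

Any finite set $S$ of blocks contains $m\ge c|S|$ blocks that are more than 30 apart. In each choice of elementary events for them, at least half have the same direction. All of $S$ is thus crossed with probability at most $(72\ell^2)^m\kappa^{m/8}\le\delta^{|S|}$. ∎

### D. The jump

Let first $|h|\le\ell^{-2}$. We apply Lemma 2 with $\mathcal X$ the set of crossed blocks. If a contour fits into no square of side $3\ell$, all blocks that it visits are spoiled. In particular, there is almost surely no infinite contour.

Let $\mathcal A_b^\pm$ be the event that a circuit of $\pm$ spins surrounds $Q_b^3$ inside $Q_b^9$. If neither event occurs, a contour crosses this annulus, since the lattice is a triangulation. One of 81 blocks is then spoiled. Hence

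$$\mu(\mathcal A_b^+)+\mu(\mathcal A_b^-)\ge1-\delta.$$

If $\mathcal A_b^+$ and $\mathcal A_{b'}^-$ occur for distant $b,b'$, a closed contour separates the two circuits and surrounds one of them. By Lemma 2 this has probability at most $\delta$, uniformly in $b'$. Sending $b'$ to infinity and using mixing, we get

$$\mu(\mathcal A_b^+)\,\mu(\mathcal A_b^-)\le\delta.$$

One of the two events therefore has probability at least $1-\delta$.

Suppose it is $\mathcal A_b^+$. Condition on the odd layers and on the outermost plus circuit in the annulus. Except with probability $\delta$, the interior is a planar Ising model with plus boundary spins. Its magnetization at a site of $Q_b$ is at least $m_0$ in zero field, and the field changes it by at most $C|h|\ell^2$. The other sign is treated alike. Thus

$$|M_2|\ge m_0-\delta-C|h|\ell^2\qquad(|h|\le\ell^{-2}). \tag{9}$$

For larger fields we use convexity. Fix a bound $\delta_0=\exp(-z^c)$ on the density of odd particles, and take a square in layer 0 of side $r=\lceil\delta_0^{-1/3}\rceil$. An odd particle interacts with it with probability at most $zr^2\delta_0\le\delta$.

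When none does, condition on all spins outside the square. The logarithm $\psi(h)$ of its partition function is convex in $h$. It differs by at most $CKr$ from $r^2p(K,h)$, where $p$ is the planar pressure. Since $p(K,h)-p(K,0)\ge m_0|h|$,

$$h\psi'(h)\ge\psi(h)-\psi(0)\ge r^2m_0|h|-CKr.$$

Averaging gives

$$\operatorname{sgn}(h)\,M_2\ge m_0-\delta-\frac{CK}{r|h|}. \tag{10}$$

Put $h_0=\delta_0^{1/6}$. Use (9) for $|h|\le h_0$ and (10) for $|h|\ge h_0$. Then $|M_2|\ge m_0-\delta$ throughout the field range (3), and $M_2$ has the sign of $h$ when $|h|\ge h_0$.

Now $m_0\ge c$, the sum $M_1+M_2$ is nondecreasing, and $M_1\in[1-\delta,1]$. Hence $M_2$ changes sign exactly once, at a reduced field in $[-h_0,h_0]$. The total magnetization jumps there by at least $m_0-2\delta$.

Weak limit points of $\mu$ from the two sides are Gibbs states at this field. By part (a), they are of types AI and AII. This proves Theorem 1(b).

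## V. Smooth anomalies

Let now $T\ge T_2+\eta J$. We work with $\eta/2$ in place of $\eta$, which leaves room for differentiation.

We use two inequalities of Ding, Song and Sun [19], valid for Ising ferromagnets in arbitrary, possibly infinite, fields. The difference of $\langle\sigma_x\rangle$ between plus and minus boundary conditions is at most its zero-field value. The covariance of two spins is also at most its zero-field value. In an isolated layer, both quantities therefore decay exponentially [18], uniformly in the fields.

### A. Decay of correlations

We follow the two-replica construction of Chayes, Machta and Redner [20]. Take independent samples $\sigma,\sigma'$ of $\mu_\Lambda$ and put $s=(\sigma-\sigma')/2$. Given $\sigma+\sigma'$, the nonzero variables $s_x$ form a zero-field Ising model with doubled couplings.

Introduce the Fortuin–Kasteleyn bonds of this model. Each satisfied bond is opened independently, with probability $1-e^{-4K}$ within a layer and $1-e^{-\varepsilon}$ between layers. Exchanging $\sigma$ and $\sigma'$ on an open cluster preserves the measure.

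Let $f$ and $g$ be supported in $X$ and $Y$. Their covariance is half the mean of $[f(\sigma)-f(\sigma')][g(\sigma)-g(\sigma')]$. If $X$ and $Y$ are not joined by open bonds, exchanging the clusters that meet $X$ reverses the sign of this product. Hence

$$|\operatorname{Cov}(f,g)|\le2\|f\|_\infty\|g\|_\infty\,\mathbb P(X\leftrightarrow Y). \tag{11}$$

Let $\mathcal X$ now consist of the even blocks $b$ with two properties. Neither sample has an odd particle within block distance 30, and an open path in the layer joins $b$ to the boundary of $Q_b^3$.

Condition on both samples outside $Q_b^5$, and regard the fixed spins outside $\Lambda$ as infinite fields. Suppose there are no nearby odd particles. By monotone coupling, the law of each sample in $Q_b^3$ is then within $C\ell^2e^{-c\ell}$, in total variation, of its law with plus boundary spins on $Q_b^5$. When both samples have this same boundary condition,

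$$\mathbb P(x\leftrightarrow y)=\mathbb E\,s_xs_y=\tfrac12\operatorname{Cov}(\sigma_x,\sigma_y)\le Ce^{-c|x-y|}.$$

The conditional probability of $b\in\mathcal X$ is thus at most $C\ell^3e^{-c\ell}$. Well-separated squares are conditionally independent, so $\mathcal X$ is sparse.

An open bond that touches an odd layer requires an odd particle in one of the samples. Consequently, every block visited by an open path of diameter greater than $3\ell$ is spoiled. Lemma 2 and (11) give, uniformly in $\Lambda$,

$$|\operatorname{Cov}(f,g)|\le C|X|\,\|f\|_\infty\|g\|_\infty\,e^{-\operatorname{dist}(X,Y)/\ell}. \tag{12}$$

### B. Free energy and specific heat

The exponent in (6) is linear in $1/T$ and $h$. Derivatives of the finite-volume pressure are therefore sums of joint cumulants of its local terms.

Split $j$ such terms into two groups at the largest spatial gap. Their cumulant would vanish if the groups were independent. It is thus bounded by a constant, depending on $j$, times the largest covariance between products from the two groups.

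By (12), the cumulant decays exponentially in the diameter, on the scale $j\ell$. Summing over positions, all derivatives of order $j$ are bounded by $z^{C_j}$, uniformly in $\Lambda$. The limiting pressure $P$ is therefore infinitely differentiable, with the same bounds. The same argument gives bounded derivatives for the planar pressure $p$, down to $K=0$.

When all odd layers are empty, the weight (6) describes independent even layers. The FKG inequality and Lemma 2 give this event a probability of at least $(1-\delta)^{|\Lambda|}$. Hence

$$0\le P-\tfrac12\,[\,p(K,h)+3K+h\,]\le\delta.$$

Approximate second derivatives by difference quotients with step $\delta^{1/3}$, and use the bounds on third derivatives. The second derivatives of this difference are then at most $z^C\delta^{1/3}$. The constant omitted from (6) has a logarithm linear in $1/T$ and does not affect the specific heat. This proves Theorem 1(c).

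Anomalies do occur in this smooth region. Put $\Delta=|H-H_{c0}|$ and $T=\theta\Delta$. As $J/\Delta\to0$, the planar specific heat tends to $\theta^{-2}\cosh^{-2}(1/\theta)$. At $\theta=\frac12,1,2$ this function is approximately $0.28$, $0.42$ and $0.20$.

Fix $\Delta/J$ sufficiently large, and then take $z$ large. The specific heat of the metamagnet has a local maximum at a temperature between $\Delta/2$ and $2\Delta$. This maximum lies inside the antiferromagnetic phase, at a point where the free energy is smooth.

## VI. Low temperatures

We prove Theorem 2. Here $B$, $J'$ and $H$ are arbitrary, and all constants are absolute.

Let $E$ be the event that $m$ given intralayer bonds have unequal spins, in prescribed orientations. Repeat the proof of (7) with single bonds in place of tiles and with the full group (5). The reflection about the midpoint of a bond reverses its orientation. For the factor $e^{K\sigma_x\sigma_y}$, two opposite orientations satisfy the hypothesis of Lemma 3 with $\kappa=e^{-4K}$. Using all intralayer bonds of a large cube gives $\nu/N\to m/2$. Therefore

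$$\mu(E)\le e^{-2Km}. \tag{13}$$

At most $C2^j$ dual paths of length $j$ start at a given bond. At most $Cj2^j$ closed contours of length $j$ surround a given site. Each encloses at most $j^2$ sites, and $j\ge6$.

For small $c_0$, (13) implies that almost surely all contours are finite and only finitely many surround any site. In each layer, the sites enclosed by no contour have a common sign. By mixing this sign is deterministic, and it depends only on the parity of the layer.

Call the interior of an outermost contour an *island*. A site lies in an island with probability at most $Ce^{-12K}$. This gives the bounds on $|M_1|$ and $|M_2|$. If the two parities have opposite signs, the phase is AI.

If the signs agree, sample $\mu$ and its shift by one layer independently. By van den Berg's criterion [21], these two Gibbs states coincide if there is almost surely no infinite path of disagreeing spins in the interaction graph.

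Every disagreeing site lies in an island of one of the samples. An infinite path would thus give arbitrarily long chains of distinct islands, each meeting or interacting with the previous one. Distinct contours in one sample have no bonds in common, so (13) applies jointly to them. The expected number of chains of $m$ islands starting at a given site is at most

$$\Big[C(z+7)\sum_{j\ge6}j^3\,2^je^{-2Kj}\Big]^m\le\big(Cze^{-12K}\big)^m.$$

This tends to zero for small $c_0$. The two extremal states coincide, and the Gibbs state is unique.

The total magnetization is odd and nondecreasing in $H$. It is close to $0$ in the first alternative and close to $\pm1$ in the second. A single threshold $H_c$ therefore separates them.

To locate it, reverse all spins in the even layers. This preserves the entropy and the intralayer energy. The variational principle then gives

$$HM_2\ge zJ'\,\overline{\langle\sigma_x\sigma_y\rangle},$$

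where the bar denotes the average over interlayer bonds. For $H\ge0$, it follows that $H\le H_{c0}(1+Ce^{-12K})$ in the AI phase, and $H\ge H_{c0}(1-Ce^{-12K})$ in the unique phase. This completes the proof of Theorem 2.

## VII. Comparison with simulations and experiments

Theorem 1 shows that fluctuations do not always destroy the AII phase, which answers the question left open in Ref. [6]. It also confirms the suggestion of Ref. [4] that high interlayer coordination can restore the AI–AII transition. Part (c) gives a rigorous form to the picture of smooth, essentially two-dimensional anomalies [6,7].

In mean-field theory the shape of the phase diagram depends only on the ratio $6J/(zJ')$. The true behavior is different. By Theorem 2, the AII phase is absent below $12J/\ln(z/c_0)$, however strong the interlayer coupling is.

Equating the two asymptotic end temperatures, $12J/\ln z=T_2$, gives $z=27$. This number is only indicative, since corrections to both temperatures are ignored. It is compatible with the absence of a sharp transition in the simulations at $z=20$.

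The threshold $z_0$ is not explicit, and Theorem 1 makes no statement about $z=20$. Competing intralayer couplings and the spin value $S=1$ are also not covered. The results therefore do not decide the nature of the anomaly measured in FeBr₂ [22]. Moreover, we have not determined the order of the transition from AII to the paramagnet, or the critical behavior at the two ends of the first-order line.

## VIII. Summary

The AII phase has been proved to be stable in three-dimensional spin-1/2 metamagnets with large but finite interlayer coordination. It is separated from the AI phase by a first-order line, across which antiferromagnetic order persists.

As $z$ grows, the lower end of this line is asymptotic to $12J/\ln z$, and its upper end approaches the critical temperature of one layer. Below the line, the antiferromagnet passes directly into the paramagnet. Above it, the free energy is smooth, and the specific heat is half that of a planar Ising model in the field $H-H_{c0}$, up to an error smaller than any power of $1/z$.

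## References

1. E. Stryjewski and N. Giordano, Adv. Phys. **26**, 487 (1977).
2. J. M. Kincaid and E. G. D. Cohen, Phys. Rep. **22**, 57 (1975).
3. H. J. Herrmann and D. P. Landau, Phys. Rev. B **48**, 239 (1993).
4. M. Žukovič and T. Idogaki, arXiv:1301.1816.
5. W. Selke and S. Dasgupta, J. Magn. Magn. Mater. **147**, L245 (1995); W. Selke, Z. Phys. B **101**, 145 (1996).
6. M. Pleimling and W. Selke, Phys. Rev. B **56**, 8855 (1997).
7. O. Petracic et al., arXiv:cond-mat/9906003.
8. Y.-L. Wang and J. D. Kimel, J. Appl. Phys. **69**, 6176 (1991).
9. R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).
10. R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).
11. J. Jiang and S. Lang, arXiv:2610.05184.
12. Y. Rinott and M. Saks, Combinatorica **13**, 269 (1993); R. Aharoni and U. Keich, Discrete Math. **152**, 1 (1996).
13. P. Keevash, arXiv:2612.37337.
14. C.-E. Pfister and Y. Velenik, Commun. Math. Phys. **204**, 269 (1999).
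15. R. M. F. Houtappel, Physica **16**, 425 (1950).
16. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017).
17. Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
18. M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987); H. Duminil-Copin and V. Tassion, Commun. Math. Phys. **343**, 725 (2016).
19. J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023).
20. L. Chayes, J. Machta and O. Redner, J. Stat. Phys. **93**, 17 (1998).
21. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
22. H. Aruga Katori, K. Katsumata and M. Katori, Phys. Rev. B **54**, R9620 (1996).
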